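\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Claim}[Theorem]{Claim}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}

\title{Packing graphs with few large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bollob\'as--Eldridge--Catlin conjecture states that two $n$-vertex graphs $G_1$ and $G_2$ of maximum degrees $\Delta_1$ and $\Delta_2$ have edge-disjoint copies in $K_n$ whenever $(\Delta_1+1)(\Delta_2+1)\le n+1$. We prove this for all large $n$, except when the pair resembles the extremal examples. Specifically, let $\epsilon=\min(\Delta_1,\Delta_2)^{-c}$, where $c>0$ is an absolute constant. In any large counterexample, each $G_i$ has a clique of order at least $(1-\epsilon)\Delta_i$, and in one of the graphs disjoint such cliques cover all but $4\epsilon n$ vertices. In particular, for fixed $\lambda>1$ and large $n$, the conjecture holds if $G_1$ is $K_{2,t}$-free and $\Delta_1>\lambda t$. Cames van Batenburg and Kang required $\Delta_1>17t\Delta_2$.
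\end{abstract}

\section{Introduction}

Throughout, $G_1$ and $G_2$ are simple graphs with $n$ vertices each. They \emph{pack} if some bijection from $V(G_1)$ to $V(G_2)$ sends no edge to an edge. We write $\Delta_i$ for the maximum degree of $G_i$ and put $\Delta_0=\min(\Delta_1,\Delta_2)$. A clique of $G_i$ is \emph{$\epsilon$-large} if it has at least $(1-\epsilon)\Delta_i$ vertices. We show that, when the degrees are large and $\Delta_1\Delta_2$ is about $n$, such cliques are the only obstacle to packing.

\begin{Theorem}\label{thm:one}
There is an absolute constant $C\ge1$ with the following property. Let $0<\epsilon\le 1/2$ and suppose that
\begin{align}\label{eqn:range}
\Delta_0\ge \epsilon^{-C}\quad\text{and}\quad \Delta_1\Delta_2\le(1+\epsilon^{C})\,n.
\end{align}
If $G_1$ has no $\epsilon$-large clique, then $G_1$ and $G_2$ pack.
\end{Theorem}

\begin{Theorem}\label{thm:two}
Let $0<\epsilon\le1/2$ and suppose that~\eqref{eqn:range} holds, with the same constant $C$. If each of $G_1$ and $G_2$ has at least $\epsilon n$ vertices that lie in no $\epsilon$-large clique, then $G_1$ and $G_2$ pack.
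\end{Theorem}

The motivation for these results is the following conjecture, which we call the BEC conjecture.

\begin{Conjecture}[Bollob\'as and Eldridge~\cite{BoEl78}, Catlin~\cite{Cat76}]
If $(\Delta_1+1)(\Delta_2+1)\le n+1$, then $G_1$ and $G_2$ pack.
\end{Conjecture}

It contains the Hajnal--Szemer\'edi theorem~\cite{HaSz70}. The basic non-packable pair consists of a disjoint union of $t$ equal cliques and a graph containing $K_{t+1}$. Sauer and Spencer~\cite{SaSp78} proved that $2\Delta_1\Delta_2<n$ suffices for packing, and Kaul, Kostochka and Yu~\cite{KKY08} improved the constant for large degrees. The conjecture was verified for $\Delta_1=2$~\cite{AiBr93}, for $\Delta_1=3$ and large $n$~\cite{CSS03}, and for $G_1$ of small degeneracy and $\Delta_2\ge215$~\cite{BKN08}. Cames van Batenburg and Kang~\cite{CaKa18} verified it when $G_1$ has maximum codegree less than $t$ (that is, $G_1$ is $K_{2,t}$-free) and $\Delta_1>17t\Delta_2$.

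There has been much recent progress. Kim and Liu~\cite{KiLi26} proved the conjecture asymptotically. They, and also Lin and Yang, settled the case in which one of the degrees is bounded and $n$ is large.

\begin{Theorem}[Kim and Liu~\cite{KiLi26}, Lin and Yang~\cite{LiYa26}]\label{thm:bounded}
For every $k$, the BEC conjecture holds for all pairs with $\Delta_0\le k$ and $n$ sufficiently large in terms of $k$.
\end{Theorem}

Kang, Kim and Zhang~\cite{KKZ26} showed that $\Delta_1\Delta_2\le(1-\Delta_0^{-1/100})n$ suffices when $\Delta_0$ is large. Extending work of Allen, B\"ottcher, Skokan and Sudakov~\cite{ABSS26} on bipartite graphs, they also showed that $\Delta_1\Delta_2\le 10^{-5}n\log\Delta_0/\log r$ suffices if every neighbourhood in $G_1$ induces a graph of fractional chromatic number at most $r$, where $r\ge2$. The latter bound is much stronger than~\eqref{eqn:range} for small $r$, but it reaches the BEC condition only when $r$ is at most a small power of $\Delta_0$. Thus it covers $K_{2,t}$-free graphs for such $t$, but it does not cover all $K_4$-free graphs. Theorems~\ref{thm:one} and~\ref{thm:two} reach the BEC condition for every pair that is not close to the basic example.

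\begin{Corollary}\label{cor:structure}
There are absolute constants $c>0$ and $n_0$ with the following property. Let $(G_1,G_2)$ be a counterexample to the BEC conjecture with $n\ge n_0$, and let $\epsilon=\Delta_0^{-c}$. Then both graphs contain an $\epsilon$-large clique, and one of them contains disjoint $\epsilon$-large cliques that cover all but at most $4\epsilon n$ vertices.
\end{Corollary}

\begin{proof}
Take $c=1/C$. By Theorem~\ref{thm:bounded} we may assume that $\epsilon\le1/10$. As $\Delta_1\Delta_2\le n$, condition~\eqref{eqn:range} holds. Theorem~\ref{thm:one}, applied in both orders, gives the first assertion. By Theorem~\ref{thm:two}, in some $G_i$ all but $\epsilon n$ vertices lie in $\epsilon$-large cliques. Take a maximal family of disjoint $\epsilon$-large cliques of $G_i$, and let $v$ be an uncovered vertex in an $\epsilon$-large clique $K$. Then $K$ meets a member $K'$ of the family. So $|K\cup K'|\le\Delta_i+1$, and $v$ has at least $(1-2\epsilon)\Delta_i-1\ge0.7\Delta_i$ neighbours in $K'$. Each covered vertex has at most $\epsilon\Delta_i+1\le2\epsilon\Delta_i$ neighbours outside its own clique. Hence there are at most $3\epsilon n$ such vertices $v$.
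\end{proof}

For large $n$, this removes both the factor $\Delta_2$ and the constant $17$ from the condition in~\cite{CaKa18}.

\begin{Corollary}\label{cor:codegree}
Let $\lambda>1$ and let $n$ be sufficiently large in terms of $\lambda$. The BEC conjecture holds if $G_1$ has clique number at most $\Delta_1/\lambda+1$. In particular, it holds if $\Delta_1>\lambda t$ and $G_1$ is $K_{2,t}$-free or $K_{1,1,t}$-free.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:bounded}, a large counterexample has $\Delta_0$ so large that $(1-\Delta_0^{-c})\Delta_1>\Delta_1/\lambda+1$. This contradicts Corollary~\ref{cor:structure}. For the last assertion, note that $K_{t+2}$ contains $K_{2,t}$ and $K_{1,1,t}$.
\end{proof}

We do not prove the conjecture for the pairs described in Corollary~\ref{cor:structure}.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} contains notation and tools. In Section~\ref{sec:counter}, we set up a random procedure common to both theorems and analyse one round of it. Section~\ref{sec:proofs} contains the proofs and some closing remarks.

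Several ingredients are borrowed. The weighted nibble on the array $V(G_1)\times V(G_2)$, the fourth-moment control of rectangles and the final rotation of four vertices follow Kang, Kim and Zhang~\cite{KKZ26}, whose weights go back to Johansson~\cite{Joh96}. In graph colouring, the gain from a sparse neighbourhood is due to Molloy and Reed~\cite{MoRe97}, and the gain from pairing non-adjacent vertices of a near-clique is due to Reed~\cite{Ree98}. What we add is a way to realise both gains against an arbitrary second graph, a ``slack'' matrix that carries them through the nibble, and a reserve that passes them on to the vertices in large cliques.

\section{Notation and preliminaries}\label{sec:prelim}

Let $V_i=V(G_i)$, and write $N_i(\cdot)$ for neighbourhoods in $G_i$. We view $V_1\times V_2$ as an array. The vertices of $G_1$ are its \emph{rows}, the vertices of $G_2$ are its \emph{columns}, and both are called \emph{lines}. Distances between rows are measured in $G_1$. The \emph{entry} $p=(v,x)$ stands for mapping $v$ to $x$, and its \emph{box} is
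\[\partial p=N_1(v)\times N_2(x).\]
Entries $p$ and $q$ are \emph{adjacent} if $q\in\partial p$, which is a symmetric relation. They \emph{clash} if they are adjacent or share a line. The set $p^+$ of entries that clash with $p$ is thus the union of row $v$, column $x$ and $\partial p$. A \emph{partial packing} is a set of entries no two of which clash. The graphs pack if and only if some partial packing has $n$ entries. For a function $f$ and a set $W$ we write $f(W)=\sum_{w\in W}f(w)$.

Our first lemma finds disjoint non-edges in the neighbourhoods that are almost complete.

\begin{Lemma}\label{lem:pairs}
Let $0<\epsilon\le1/2$ and $\eta=\epsilon/24$, and let $G$ have maximum degree at most $\Delta$. Call a vertex \emph{dense} if its neighbourhood contains at least $(1-\eta)\Delta^2$ ordered pairs of adjacent vertices. There is a set $M$ of disjoint pairs, each consisting of non-adjacent vertices with a common neighbour, with the following property. If a dense vertex $v$ lies in no clique of order at least $(1-\epsilon)\Delta$, then $N(v)$ contains at least $\epsilon\Delta/4$ pairs of $M$.
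\end{Lemma}

\begin{proof}
Let $M$ be a maximal set of disjoint non-adjacent pairs, each with at least $0.8\Delta$ common neighbours. Given $v$, let $K$ consist of the vertices of $N(v)$ with at least $0.9\Delta$ neighbours in $N(v)$. Then $(1-\eta)\Delta^2\le|K|\Delta+0.9\Delta(\Delta-|K|)$, so $|K|\ge(1-10\eta)\Delta$. Any two vertices of $K$ have at least $0.8\Delta$ common neighbours, so those not covered by $M$ form a clique with $v$. Hence at least $(\epsilon-10\eta)\Delta$ vertices of $K$ are covered. The partner of each has at least $0.7\Delta$ neighbours in $N(v)$. At most $\eta\Delta^2$ edges leave $N(v)$, so at most $2\eta\Delta$ of these partners lie outside $N(v)$. This leaves at least $(\epsilon-12\eta)\Delta/2=\epsilon\Delta/4$ pairs.
\end{proof}

Let $(B_\alpha)$ be finitely many independent $\{0,1\}$-valued variables with $\Prob(B_\alpha=1)\le\mu_\alpha$. A function $F$ of these variables has \emph{influences} $(c_\alpha)$ if changing $B_\alpha$ alone never changes $F$ by more than $c_\alpha$. The Doob martingale of $F$ then has increments $(B_\alpha-\E B_\alpha)d_\alpha$, where $d_\alpha$ is determined by the earlier variables and $|d_\alpha|\le c_\alpha$. Freedman's inequality~\cite{Fre75} and the orthogonality of martingale increments give the following.

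\begin{Lemma}\label{lem:conc}
If $F$ has influences $c_\alpha\le c$, then for $t>0$,
\[\Prob(|F-\E F|\ge t)\le2\exp\left(-\frac{t^2}{2c\sum_\alpha\mu_\alpha c_\alpha+2ct/3}\right).\]
If also $F'$ has influences $(c'_\alpha)$, then $|\mathrm{Cov}(F,F')|\le\sum_\alpha\mu_\alpha c_\alpha c'_\alpha$.\qed
\end{Lemma}

One of our degrees may be tiny compared with $n$, so we combine this with the local lemma. Let $a\le b$ be reals with $\Delta_1\le a$ and $n\le ab\le2n$, and put
\[\Lambda=a^{1/100},\qquad\gamma=a^{-1/4},\qquad\zeta=a^{-1/5}.\]
Suppose that each variable has been assigned a row, its \emph{home}. Consider a function $F$ whose influences satisfy $\sum_\alpha\mu_\alpha c_\alpha\le\Lambda$. It is \emph{global} if $c_\alpha\le\Lambda/b$ for all $\alpha$. It is \emph{local at the row $v$} if $c_\alpha\le\Lambda/a$ for all $\alpha$, and $c_\alpha\le\Lambda/n$ whenever the home of $\alpha$ is at distance more than $4$ from $v$.

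\begin{Lemma}\label{lem:select}
Let $a$ be sufficiently large. Suppose we are given
\begin{enumerate}[(a)]
\item at most three functions local at each row, and at most $4n$ global functions;
\item a family $\mathcal E$ of events, each determined by at most $a$ variables, such that for each row $u$ the events involving a variable with home $u$ have total probability at most $\exp(-a^{1/4})$;
\item one further event, of probability at most $\exp(-b/\sqrt a)$.
\end{enumerate}
Then in some outcome each function is within $\gamma$ of its mean and none of the events occurs.
\end{Lemma}

\begin{proof}
For $F$ local at $v$, let $\bar F$ be its conditional expectation given the variables with home within distance $4$ of $v$. The influences of $F$ are also influences for $\bar F$. By Lemma~\ref{lem:conc}, the event $|\bar F-\E F|>\gamma/2$ has probability at most $2\exp(-\gamma^2a/(12\Lambda^2))\le\exp(-a^{1/4})$. Add these events to $\mathcal E$, and group the variables by home. Now each event of $\mathcal E$ depends on at most $2a^4$ groups, and the events depending on any one group have total probability at most $a^{-5}$.

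Apply the general Lov\'asz local lemma~\cite[Lemma~5.1.1]{AlSp16} with weight $2\Prob(E)$ on the event $E$. Its hypothesis holds because $\prod(1-2\Prob(E'))\ge1-4/a\ge1/2$, where the product is over the events $E'$ sharing a group with $E$. So all of $\mathcal E$ is avoided with probability at least
\[\prod_{E\in\mathcal E}(1-2\Prob(E))\ge\exp(-4na^{-5})\ge\exp(-b/a^2).\]

It remains to avoid $|F-\E F|>\gamma$ for global $F$, $|F-\bar F|>\gamma/2$ for local $F$, and the event in~(c). Events of the first two kinds have probability at most $2\exp(-\gamma^2b/(12\Lambda^2))$ by Lemma~\ref{lem:conc}; for the second kind we condition on the variables near $v$ and use $n\ge b$. There are at most $7n\le7b^2$ of them. As $b\ge a$, the remaining events have total probability less than $\exp(-b/a^2)$.
\end{proof}

\section{Hypothetical counterexamples}\label{sec:counter}

We treat both theorems together. Suppose that $(G_1,G_2)$ satisfies the hypotheses of one of them and does not pack. Exchanging the graphs if necessary, assume that $\Delta_1\le\Delta_2$. Put
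\[\eta=\frac{\epsilon}{24},\quad\tau=10^{-9}\epsilon^3,\quad g=\frac{\epsilon\tau}{4000},\quad\beta=\frac{\epsilon g}{50},\quad\delta=\tau^{12},\qquad a=\Delta_1,\quad b=\frac{(1+\delta)n}{a}.\]
We write $\tO(f)$ for a quantity of absolute value at most $\tau^{-K}f$, where $K$ is an absolute constant. Only finitely many constants $K$ will occur, and they are the same in every round of the procedure below. We have $\tau\ge\epsilon^{33}$ and $a\ge\epsilon^{-C}\ge2^C$. So by taking $C$ large we may assume that $a$ is large, that $\epsilon^C\le\delta$, and that every factor $\tau^{-K}$ is at most $\Lambda$. In particular $b\ge\Delta_2\ge a$, and Lemma~\ref{lem:select} is available.

Call an entry \emph{loose} if its row or its column lies in no $\epsilon$-large clique of the respective graph. Under either theorem, we can fix sets $A_i\subseteq V_i$ of size $\lceil\epsilon n\rceil$ such that every entry in a line of $A=A_1\cup A_2$ is loose. (For Theorem~\ref{thm:one}, all entries are loose.) Let $M_1$ and $M_2$ be given by Lemma~\ref{lem:pairs} for $G_1$ with $\Delta=a$ and for $G_2$ with $\Delta=b$. The word \emph{dense} refers to these two applications.

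The \emph{test sets} are the sets $N_1(v)$, which have \emph{scale} $a$, the sets $N_2(x)$, which have scale $b$, and $V_1$ and $V_2$, which have scale $n$.

\subsection*{The reserve and the states}

Choose each line of $A$ independently with probability $\beta$. Give each row itself as home, and give the columns arbitrary homes. By Lemma~\ref{lem:select} we obtain a set $R\subseteq A$, the \emph{reserve}, such that $|S\cap R|$ is within $\gamma\ell$ of $\beta|S\cap A|$ for every test set $S$ of scale $\ell$. Let $R_i=R\cap V_i$. Define $\phi$ to be $0$ on $R$, to be $1/(1-\beta)$ on $A\setminus R$, and to be $1$ on all other lines. Then every test set $S$ of scale $\ell$ satisfies
\begin{align}\label{eqn:reserve}
|S\cap R|\le(\beta+\gamma)\ell\le2\beta\ell\quad\text{and}\quad\big|\phi(S)-|S|\big|\le2\gamma\ell.
\end{align}

An \emph{$(s,\xi)$-state} consists of
\begin{itemize}
\item a set $L$ of \emph{live} lines, disjoint from $R$;
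\item a partial packing $P$ that meets no line of $L\cup R$;
\item a set $\mathcal C$ of \emph{clear} entries, none of which is adjacent to an entry of $P$;
\item a non-negative matrix $Q$, supported on clear entries whose row and column are both live,
\end{itemize}
subject to the following conditions.
\begin{enumerate}[(Q1)]
\item The sum of $Q$ along each live line is between $\e^{-\xi}$ and $\e^{\xi}$.
\item $Q_{vx}\le\e^{\xi}\phi(v)\phi(x)/(s^2ab)$ for all $v$ and $x$.
\item $\phi(S\cap L)\le\e^{\xi}s\ell$ for every test set $S$ of scale $\ell$.
\end{enumerate}
By (Q2) and (Q3), every entry $p$ satisfies
\begin{align}\label{eqn:box}
Q(\partial p)\le\e^{3\xi}.
\end{align}
The \emph{slack} of a state is the matrix
\[Z_p=\one[p\in\mathcal C]\,(1-Q(\partial p)).\]
We think of $Q$ as a forecast of the entries still to be chosen, so that $Z_p$ is a first-moment lower bound on the chance that $p$ stays clear. In the end we shall use only that $|W\cap\mathcal C|\ge Z(W)$ for every set $W$ of entries.

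\begin{Claim}\label{clm:initial}
There is a $(1,\delta)$-state in which every entry is clear, $Q_p\ge1/(2n)$ for every entry $p$ in no reserve line, and $Z_p\ge1-|\partial p|/n-\delta$ for every entry $p$.
\end{Claim}

\begin{proof}
Let $P$ be empty, let all lines outside $R$ be live, and put
\[Q_{vx}=\frac{\phi(v)\phi(x)}{n}\left(1-\frac{\beta n}{|A_1|}\,\one[v\in A_1,\ x\in A_2]\right).\]
The lower bound on $Q$ holds since $\beta n/|A_1|\le1/2$. We have $\phi(V_i)=n\pm2\gamma n$ and $\phi(A_i)=|A_i|\pm2\gamma n$. So a line outside $A$ has sum $1\pm2\gamma$, and a line of $A\setminus R$ has sum $(1-\beta\pm3\gamma)/(1-\beta)$. This gives (Q1). Condition (Q2) holds as $ab=(1+\delta)n$, and (Q3) follows from~\eqref{eqn:reserve}. Finally, for $p=(v,x)$, \eqref{eqn:reserve} gives $Q(\partial p)\le\phi(N_1(v))\phi(N_2(x))/n\le|\partial p|/n+10\gamma$.
\end{proof}

\subsection*{One round}

For the rest of this section, fix a number $\theta$ and an $(s,\xi)$-state with
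\begin{align}\label{eqn:admissible}
\tau^3\le\theta\le\tau,\qquad s\ge\tau^3,\qquad0\le\xi\le\theta/10.
\end{align}
By (Q2), $Q_p=\tO(1/n)$ for all $p$.

A \emph{$\theta$-system} is a family of partial packings of size one or two, called \emph{atoms}, with \emph{masses} $\mu_\alpha>0$, such that
\begin{enumerate}[({A}1)]
\item $\sum_{\alpha\ni p}\mu_\alpha=\theta Q_p$ for every entry $p$;
\item in an atom of size two, the rows are at distance at most $2$, and either the rows form a pair of $M_1$ or the columns form a pair of $M_2$.
\end{enumerate}
Fix a $\theta$-system, and let the home of each atom be one of its rows. For a set $W$ of entries, let $\mu[W]$ be the total mass of the atoms that meet $W$. Then $\mu[W]$ equals $\theta Q(W)$ minus the total mass of the two-entry atoms contained in $W$. In particular $\mu[W]=\theta Q(W)$ when $W$ is a line.

By (A2), an atom meeting both row $v$ and column $x$ contains $(v,x)$, $(v',x)$ or $(v,x')$, where $v'$ and $x'$ are the partners of $v$ and $x$ in $M_1$ and $M_2$. Such atoms therefore have total mass $\tO(1/n)$. Summing over the columns of $N_2(x)$ or the rows of $N_1(v)$, we obtain:
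\begin{align}\label{eqn:overlap}
\text{the atoms meeting two of row $v$, column $x$ and $\partial(v,x)$ have total mass $\tO(1/a)$.}
\end{align}

In a \emph{round}, each atom $\alpha$ is \emph{proposed} independently with probability $1-\e^{-\mu_\alpha}\le\mu_\alpha$. A set $W$ of entries is \emph{hit} if it meets a proposed atom, so it escapes being hit with probability $\e^{-\mu[W]}$. Two distinct atoms \emph{clash} if an entry of one clashes with an entry of the other. A proposed atom is \emph{kept} if it clashes with no other proposed atom. We update the state as follows.
\begin{itemize}
\item $L'$ consists of the live lines that are not hit.
\item $P'$ consists of $P$ and the entries of the kept atoms.
\item $\mathcal C'$ consists of the clear entries whose box is not hit.
\item $Q'_p=\e^{\theta+\mu[\partial p]}\,Q_p\,\one[p^+\text{ is not hit}]$.
\end{itemize}
Atoms lie in the support of $Q$, so these objects satisfy the four bulleted requirements on a state in every outcome. Let $Z'$ be their slack. A line that is hit but not covered by $P'$ is \emph{wasted}. By~\eqref{eqn:box}, we always have
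\begin{align}\label{eqn:growth}
Q'_p\le\e^{2\theta+4\theta\xi}Q_p,
\end{align}
and hence $Q'(\partial p)\le2$ and $|Z'_p|\le1$.

The next claim says that slack is almost preserved in expectation, and identifies two ways in which it can grow. For a clear entry $p$, let $D(p)$ be the total mass of the two-entry atoms contained in $\partial p$. Let $\nu(p,q)$ be the total mass of the atoms that meet $\partial p$ but not $q^+$. The \emph{gain} of $p$ is
\[\Gamma_p=D(p)+\frac14\sum_{q\in\partial p}Q_q\,\nu(p,q)\ge0.\]
If $p$ is not clear, we put $\Gamma_p=0$.

\begin{Claim}\label{clm:slack}
For every entry $p$, we have $\E Z'_p\ge Z_p+\Gamma_p-2\theta^2$.
\end{Claim}

\begin{proof}
We may assume that $p$ is clear. Then
\[\E Z'_p=\e^{-\mu[\partial p]}-\sum_{q\in\partial p}Q_q\exp\big(\theta+\mu[\partial q]-\mu[q^+]-\nu(p,q)\big).\]
The first term is at least $1-\mu[\partial p]=1-\theta Q(\partial p)+D(p)$. If $Q_q>0$, then (Q1), \eqref{eqn:overlap} and~\eqref{eqn:admissible} give
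\[\mu[q^+]\ge\mu[\partial q]+2\theta\e^{-\xi}-\tO(1/a)\ge\mu[\partial q]+2\theta-\theta^2/4.\]
As $\nu(p,q)\le2\theta$, the exponential in the sum is at most
\[(1-\theta+\theta^2)(1-\nu(p,q)/2)\le1-\theta+\theta^2-\nu(p,q)/4.\]
So $\E Z'_p\ge1-Q(\partial p)-\theta^2Q(\partial p)+\Gamma_p$, and the claim follows from~\eqref{eqn:box}.
\end{proof}

We shall track slack on the following sets of entries, called \emph{probes}: the sets $\{v\}\times R_2$ and $R_1\times\{x\}$, with scale $n$, and all rectangles $S\times T$, with scale $n^2$.

\begin{Claim}\label{clm:round}
Some outcome of the round has the following properties.
\begin{enumerate}[(i)]
\item $(L',P',\mathcal C',Q')$ is an $(s\e^{-\theta},(1+4\theta)\xi+\zeta)$-state.
\item Every probe $W$ of scale $\ell$ satisfies $Z'(W)\ge Z(W)+\Gamma(W)-2\theta^2|W|-\zeta\ell$.
\item Every test set of scale $\ell$ contains at most $200\theta^2\ell$ lines wasted in this round.
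\end{enumerate}
\end{Claim}

\begin{proof}
We describe functions and events to which Lemma~\ref{lem:select} will be applied. Recall that $b/n\le2/a$ and $a/n\le2/b$.

\paragraph{Property (i).}
Condition (Q2) holds in every outcome, by~\eqref{eqn:growth}.

For (Q3), take $F=\phi(S\cap L')/\ell$ for each test set $S$ of scale $\ell$. By (Q1), $\E F\le\e^\xi s\,\e^{-\theta+\theta\xi}$. Only atoms meeting a line of $S$ influence $F$. They have influence at most $4/\ell$ and total mass at most $2\theta\ell$. So $F$ is local at $v$ if $S=N_1(v)$, and is global otherwise. As $s\ge\tau^3$, the inequality $F\le\E F+\gamma$ implies (Q3).

For (Q1), let $v$ be a live row and take
\[F=\sum_{p=(v,x)}\e^{\theta+\mu[\partial p]}\,Q_p\,\one[\text{neither column $x$ nor $\partial p$ is hit}].\]
If $v$ stays live, then $F$ is the sum of $Q'$ along row $v$. By (Q1) and~\eqref{eqn:overlap}, $|\ln\E F|\le\xi+2\theta\xi+\tO(1/a)$. Each term of $F$ is $\tO(1/n)$. An entry $(u,y)$ of an atom affects only the term with $x=y$ and, if $u\in N_1(v)$, the at most $b$ terms with $x\in N_2(y)$. So the atoms meeting a row of $N_1(v)$, which have total mass at most $2\theta a$, have influence $\tO(1/a)$. The other atoms have total mass at most $2\theta n$ and influence $\tO(1/n)$. Hence $F$ is local at $v$. By the same computation with rows and columns exchanged, the corresponding function for a live column is global. If all these functions are within $\gamma$ of their means, then (Q1) holds.

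\paragraph{Property (ii).}
An atom $\alpha$ can affect $Z'_p$ only by meeting $\partial p$, or by meeting $q^+$ for some $q\in\partial p$. Hence $Z'_p$ has influences
\[c_\alpha(p)=\tO(1)\sum_{r\in\alpha}c(r,p),\quad\text{where}\quad c(r,p)=\one[r\in\partial p]+\frac{|\partial p\cap r^+|}{n}.\]
Let $r=(u,y)$ and let $v$ be a row. An entry lies in the box of at most $b$ entries of row $v$, and it lies in none unless its own row is in $N_1(v)$. The number of entries of $r^+$ with row in $N_1(v)$ is at most $n\one[u\in N_1(v)]+a+b|N_1(u)\cap N_1(v)|$. So the sum of $c(r,\cdot)$ along row $v$ is $O(b)$, and it is at most $ab/n\le2$ if $u$ and $v$ are at distance more than $2$. Symmetrically, the sum along a column is $O(a)$. Boxes have at most $2n$ entries and the sets $q^+$ have at most $4n$, so $\sum_pc(r,p)=O(n)$ and $\sum_rc(r,p)=O(n)$. By (A1), the last bound gives
\begin{align}\label{eqn:influence}
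\sum_\alpha\mu_\alpha c_\alpha(p)=\tO(1)\quad\text{for every }p.
\end{align}

It follows that $Z'(\{v\}\times R_2)/n$ is local at $v$ and that $Z'(R_1\times\{x\})/n$ is global. With $Y=Z'-\E Z'$, the function
\[F_\square=n^{-2}\max_{S,T}|Y(S\times T)|\]
is global too. Two applications of the Cauchy--Schwarz inequality give
\[F_\square^4\le n^{-4}\sum_{v,v',x,x'}Y_{vx}Y_{vx'}Y_{v'x}Y_{v'x'}.\]
The mean of a summand is the covariance of $Y_{vx}$ with the product of the other three factors. As $|Y_p|\le2$ for all $p$, Lemma~\ref{lem:conc} bounds it by
\[4\sum_\alpha\mu_\alpha c_\alpha(v,x)\big(c_\alpha(v,x')+c_\alpha(v',x)+c_\alpha(v',x')\big).\]
The average of the bracket over $v'$ and $x'$ is $\tO(1/a)$. By~\eqref{eqn:influence}, $\E F_\square^4=\tO(1/a)$, and so $\E F_\square+\gamma\le\zeta$. In view of Claim~\ref{clm:slack}, property (ii) holds if all these functions are within $\gamma$ of their means.

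\paragraph{Property (iii).}
Fix a test set $S$ of scale $\ell$. Let $\mathcal S$ be the set of atoms meeting a line of $S$, and let $k=\lceil40\theta^2\ell\rceil$. A \emph{witness} for $S$ is a collection of disjoint stars in the clash graph on the atoms, each with a designated centre and at least one leaf, such that there are $k$ leaves in total and all of them are in $\mathcal S$. A witness \emph{occurs} if all its atoms are proposed.

If $S$ contains at least $4k$ wasted lines, then at least $2k$ proposed atoms of $\mathcal S$ are not kept. Properly $2$-colour a maximal spanning forest of the clash graph on the proposed atoms. Some $k$ of those $2k$ atoms have the same colour, and joining each to a neighbour in the forest gives a witness that occurs. As $4k\le200\theta^2\ell$, it suffices to avoid all witnesses.

The atoms clashing with a given atom have total mass at most $2\theta(2\e^\xi+\e^{3\xi})\le7\theta$. Let $m_\alpha(S)$ be the total mass of the atoms of $\mathcal S$ that clash with $\alpha$. Then $m_\alpha(S)\le7\theta$ and $\sum_\alpha\mu_\alpha m_\alpha(S)\le7\theta\cdot\theta\e^\xi\ell\le8\theta^2\ell$. Give every leaf an extra factor $2$, and sum over the choices of centres and of their non-empty sets of leaves. This shows that the witnesses for $S$ have total probability at most
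\[2^{-k}\prod_\alpha\Big(1+\mu_\alpha\big(\e^{2m_\alpha(S)}-1\big)\Big)\le2^{-k}\exp\Big(3\sum_\alpha\mu_\alpha m_\alpha(S)\Big)\le\e^{-3\theta^2\ell}.\]
In the same way, those in which a given atom $\alpha$ is a centre have total probability at most $3\mu_\alpha m_\alpha(S)\e^{-3\theta^2\ell}$.

Let $\mathcal E$ consist of the occurrences of the witnesses for the sets $N_1(v)$. Each is determined by at most $2k\le a$ variables. Fix a row $u$. An atom with home $u$ can be a leaf only if $v$ is within distance $3$ of $u$, which leaves at most $2a^3$ choices of $v$. For the centres, note that each atom meets a row of at most $2a$ of the sets $N_1(v)$, so $\sum_vm_\alpha(N_1(v))\le14\theta a$. Moreover, the atoms with home $u$ have total mass at most $2\theta$. So the events of $\mathcal E$ that involve an atom with home $u$ have total probability at most $3a^3\e^{-3\theta^2a}\le\exp(-a^{1/4})$. The probability that a witness occurs for any of the other test sets is at most $(n+2)\e^{-3\theta^2b}\le\exp(-b/\sqrt a)$.

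\medskip
We have listed at most three functions local at each row and at most $3n+3$ global functions. Lemma~\ref{lem:select} now gives the required outcome.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorems~\ref{thm:one} and~\ref{thm:two}}

We continue with the hypothetical counterexample of Section~\ref{sec:counter} and find a packing of it. One round with $\theta=\tau$ creates slack at the loose entries. Many much shorter rounds then cover almost all lines outside the reserve, at little cost in slack. Finally, we use the slack to cover what is left.

\paragraph{The first round.}
Start from the state of Claim~\ref{clm:initial}, and define a $\tau$-system as follows. Among the sets $\{(u,y),(u',y')\}$ that meet no reserve line, take
\begin{itemize}
\item those with $\{u,u'\}\in M_1$ and $yy'\in E(G_2)$, each with mass $\tau/(8bn)$;
\item those with $uu'\in E(G_1)$ and $\{y,y'\}\in M_2$, each with mass $\tau/(8an)$.
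\end{itemize}
These are partial packings and they satisfy (A2). Those containing a given entry have total mass at most $\tau/(4n)$. So we can achieve (A1) by making each entry in no reserve line a one-entry atom, of mass at least $\tau/(4n)$.

\begin{Claim}\label{clm:gain}
Every loose entry $p=(v,x)$ satisfies $Z_p+\Gamma_p\ge\eta\tau/128-2\delta$.
\end{Claim}

\begin{proof}
If $|\partial p|\le(1-\eta/4)ab$, then Claim~\ref{clm:initial} gives $Z_p\ge\eta/4-2\delta$, and we are done. So assume that $|\partial p|>(1-\eta/4)ab$. As $Z_p\ge-2\delta$, it suffices to show that $\Gamma_p\ge\eta\tau/128$.

Suppose first that $v$ or $x$ is not dense. There are more than $(1-\eta/2)(ab)^2$ ordered pairs $(q,r)$ of entries of $\partial p$. At most $(1-\eta)(ab)^2$ of them are adjacent and at most $ab(a+b)$ share a line. By~\eqref{eqn:reserve}, at most $8\beta(ab)^2$ meet a reserve line. At least $\eta n^2/4$ pairs remain. For each of them, $Q_q\ge1/(2n)$ and the atom $\{r\}$ contributes at least $\tau/(4n)$ to $\nu(p,q)$. Hence
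\[\Gamma_p\ge\frac14\cdot\frac{\eta n^2}{4}\cdot\frac1{2n}\cdot\frac{\tau}{4n}=\frac{\eta\tau}{128}.\]

Suppose now that both $v$ and $x$ are dense, and that $v$ lies in no $\epsilon$-large clique. By Lemma~\ref{lem:pairs} and~\eqref{eqn:reserve}, $N_1(v)\setminus R$ contains at least $\epsilon a/5$ pairs of $M_1$. Also, $N_2(x)\setminus R$ contains at least $(1-\eta-4\beta)b^2\ge b^2/2$ ordered pairs of adjacent vertices. Hence
\[\Gamma_p\ge D(p)\ge\frac{\epsilon a}{5}\cdot\frac{b^2}{2}\cdot\frac{\tau}{8bn}\ge\frac{\epsilon\tau}{80}\ge\frac{\eta\tau}{128}.\]
If instead $x$ lies in no $\epsilon$-large clique, then it lies in no clique of order at least $(1-\epsilon)b$, and the same argument applies with $M_2$.
\end{proof}

Apply Claim~\ref{clm:round} to this system.

\paragraph{The remaining rounds.}
Apply Claim~\ref{clm:round} a further $N=\lceil2\tau^{-3}\ln(1/\tau)\rceil$ times, with $\theta=\tau^3$ and with one-entry atoms only. Over all $N+1$ rounds we have
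\[2\ln(1/\tau)\le\sum\theta\le2\ln(1/\tau)+2\tau,\qquad\sum\theta^2\le2\tau^2,\qquad(N+1)\zeta\le\delta.\]
So throughout, $s\ge\tau^3$ and $\xi\le(\delta+(N+1)\zeta)\exp(4\sum\theta)\le4\tau^4$. Thus~\eqref{eqn:admissible} holds before each round. At the end $s\le\tau^2$.

Let $P$ and $\mathcal C$ now refer to the final state, and let $U_i\subseteq V_i$ be the set of lines not covered by $P$. Then $|U_1|=|U_2|$ and $R_i\subseteq U_i$. Every uncovered line outside $R$ is live or was wasted. By (Q3) and Claim~\ref{clm:round}(iii), a test set of scale $\ell$ contains at most $402\tau^2\ell\le0.09\epsilon\beta\ell$ such lines. Put $m=\beta|A_1|\ge\epsilon\beta n$, so that $|R_i|=m\pm\gamma n$. Using~\eqref{eqn:reserve}, we obtain
\begin{align}\label{eqn:left}
|U_i|\le1.1m,\qquad|N_1(v)\cap U_1|\le2\beta a,\qquad|N_2(x)\cap U_2|\le2\beta b
\end{align}
for all rows $v$ and columns $x$.

Let $W$ be a probe of scale $\ell$ contained in $V_1\times R_2$ or in $R_1\times V_2$. All its entries are loose. So Claims~\ref{clm:round}(ii) and~\ref{clm:gain} give
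\begin{align}\label{eqn:clear}
|W\cap\mathcal C|\ge Z(W)\ge\left(\frac{\eta\tau}{128}-2\delta-4\tau^2\right)|W|-\delta\ell\ge g|W|-\delta\ell.
\end{align}

\paragraph{Completing the packing.}
Choose a bijection $J\colon U_1\to U_2$, viewed as a set of entries, so that $P\cup J$ has as few adjacent pairs as possible. The graphs do not pack, so some entry $(u,y)\in J$ is in an adjacent pair. Call an entry of $U_1\times U_2$ \emph{open} if it is adjacent to no entry of $P\cup J$.

By~\eqref{eqn:left}, each line of $U_1\times U_2$ has at most $4\beta^2ab\le5\beta^2n\le gm/10$ entries adjacent to an entry of $J$. Its other clear entries are open. Since $gm\ge\tau^4n$ and $\delta=\tau^{12}$, inequality~\eqref{eqn:clear} has the following consequences, which also hold with rows and columns exchanged.
\begin{enumerate}[(O1)]
\item Every row of $U_1$ has at least $gm/2$ open entries.
\item If $S\subseteq U_1$ and $|S|\ge gm/2$, then at least $0.7m$ columns of $R_2$ each have at least $g|S|/2$ open entries in the rows of $S$.
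\end{enumerate}
For (O1), apply~\eqref{eqn:clear} to $\{v\}\times R_2$. For (O2), let $T$ consist of the columns of $R_2$ with fewer than $g|S|/2$ such entries. If $|T|\ge m/4$, then $S\times T$ has at least
\[g|S||T|-\delta n^2-|S|\,gm/10\ge g|S||T|/2\]
open entries, contradicting the definition of $T$. So $|T|<m/4$, and (O2) follows.

Put
\[S=\{w\in U_1:(u,J(w))\text{ is open}\},\qquad T=\{J(w):w\in U_1,\ (w,y)\text{ is open}\}.\]
By (O1), both sets have size at least $gm/2$. By (O2), there is a set $T'$ of at least $0.7m$ columns of $U_2$, each with at least $g^2m/4$ open entries in the rows of $S$. Likewise, there is a set $S'$ of at least $0.7m$ rows of $U_1$, each with at least $g^2m/4$ open entries in the columns of $T$. As $|J|\le1.1m$, at least $0.3m$ entries of $J$ lie in $S'\times T'$.

We now choose, in this order, a row $u_2\in S'$ with $J(u_2)\in T'$, a row $u_1\in S$ with $(u_1,J(u_2))$ open, and a row $u_3$ with $J(u_3)\in T$ and $(u_2,J(u_3))$ open. Each time there are at least $g^2m/4\ge n/\Lambda\ge a^2/(2\Lambda)>3(a+1)$ options. So we can make $u,u_1,u_2,u_3$ distinct and pairwise non-adjacent in $G_1$. Replace the entries of $J$ in these four rows by
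\[(u,J(u_1)),\qquad(u_1,J(u_2)),\qquad(u_2,J(u_3)),\qquad(u_3,y).\]
The result is again a bijection. The new entries are open, and no two of them are adjacent because their rows are not. So the number of adjacent pairs has decreased, contrary to the choice of $J$. This proves both theorems.\qed

\subsection{Concluding remarks}

\begin{itemize}
\item Some lower bound on $\Delta_0$ is needed in~\eqref{eqn:range}. A spanning star and a perfect matching do not pack, although $\Delta_1\Delta_2<n$.

\item The term $\epsilon^C$ in Theorem~\ref{thm:one} cannot be replaced by anything larger than $\epsilon/(1-\epsilon)$. Let $G_1$ consist of $t$ disjoint cliques of order $k\ge2$, together with edges from one vertex to a single vertex in each of $j$ other cliques. Let $G_2$ consist of $K_{t+1}$ and isolated vertices. These graphs do not pack, $G_1$ has clique number $k$, and $\Delta_1\Delta_2/n=\Delta_1/k$, where $\Delta_1=k+j-1$. It would be interesting to know whether the true gain is linear in $\epsilon$, as it is in Reed's colouring theorem~\cite{Ree98}.

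\item Taking $G_2$ to be a union of $k$ cliques of nearly equal order gives an equitable counterpart of that theorem. Let $0<\epsilon\le1/2$, and suppose that $G$ has maximum degree $\Delta\ge\epsilon^{-C}$, at least $2\epsilon^{-C}\Delta$ vertices, and no clique of order at least $(1-\epsilon)\Delta$. Then $G$ has an equitable $k$-colouring for every integer $k$ with $\Delta/(1+\epsilon^C)\le k\le\Delta$.
\end{itemize}

For large $n$, the BEC conjecture is now reduced to pairs in which one graph is almost covered by disjoint large cliques and the other contains a large clique. Our argument cannot settle these as it stands. It uses only that $\Delta_1\Delta_2\le(1+\delta)n$, and the basic example shows that this is not enough for such pairs. They call for an exact argument, and they include the tight instances of the Hajnal--Szemer\'edi theorem.

\begin{thebibliography}{99}

\bibitem{AiBr93} M.~Aigner and S.~Brandt. Embedding arbitrary graphs of maximum degree two. \emph{J. London Math. Soc. (2)}, 48:39--51, 1993.

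\bibitem{ABSS26} P.~Allen, J.~B\"ottcher, J.~Skokan, and B.~Sudakov. Breaking the Bollob\'as--Eldridge--Catlin barrier for bipartite graphs. arXiv:2607.17808, 2026.

\bibitem{AlSp16} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem{BoEl78} B.~Bollob\'as and S.~E. Eldridge. Packings of graphs and applications to computational complexity. \emph{J. Combin. Theory Ser. B}, 25:105--124, 1978.

\bibitem{BKN08} B.~Bollob\'as, A.~Kostochka, and K.~Nakprasit. Packing $d$-degenerate graphs. \emph{J. Combin. Theory Ser. B}, 98:85--94, 2008.

\bibitem{CaKa18} W.~Cames van Batenburg and R.~J. Kang. Packing graphs of bounded codegree. \emph{Combin. Probab. Comput.}, 27:725--740, 2018. arXiv:1605.05599.

\bibitem{Cat76} P.~A. Catlin. \emph{Embedding subgraphs and coloring graphs under extremal degree conditions}. PhD thesis, The Ohio State University, 1976.

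\bibitem{CSS03} B.~Csaba, A.~Shokoufandeh, and E.~Szemer\'edi. Proof of a conjecture of Bollob\'as and Eldridge for graphs of maximum degree three. \emph{Combinatorica}, 23:35--72, 2003.

\bibitem{Fre75} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.}, 3:100--118, 1975.

\bibitem{HaSz70} A.~Hajnal and E.~Szemer\'edi. Proof of a conjecture of P.~Erd\H{o}s. In \emph{Combinatorial Theory and its Applications, II}, pages 601--623. North-Holland, 1970.

\bibitem{Joh96} A.~Johansson. Asymptotic choice number for triangle-free graphs. Technical Report 91-5, DIMACS, 1996.

\bibitem{KKZ26} D.~Y. Kang, J.~Kim, and L.-M. Zhang. Graph packing and fractional chromatic number. arXiv:2612.33206, 2026.

\bibitem{KKY08} H.~Kaul, A.~Kostochka, and G.~Yu. On a graph packing conjecture by Bollob\'as, Eldridge and Catlin. \emph{Combinatorica}, 28:469--485, 2008.

\bibitem{KiLi26} J.~Kim and H.~Liu. The Bollob\'as--Eldridge--Catlin conjecture holds asymptotically. arXiv:2612.10346, 2026.

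\bibitem{LiYa26} J.~Lin and H.~Yang. Packing sufficiently large graphs with one bounded maximum degree. arXiv:2612.05794, 2026.

\bibitem{MoRe97} M.~Molloy and B.~Reed. A bound on the strong chromatic index of a graph. \emph{J. Combin. Theory Ser. B}, 69:103--109, 1997.

\bibitem{Ree98} B.~Reed. $\omega$, $\Delta$, and $\chi$. \emph{J. Graph Theory}, 27:177--212, 1998.

\bibitem{SaSp78} N.~Sauer and J.~Spencer. Edge disjoint placement of graphs. \emph{J. Combin. Theory Ser. B}, 25:295--302, 1978.

\end{thebibliography}

\end{document}
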